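\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ray}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[The quadratic derivative NLS equation]{A short proof of large data
local well-posedness for the quadratic derivative NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru and Tataru proved that the derivative NLS equation with a general
quadratic nonlinearity is locally well-posed for large data in dimension
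$n\ge2$, in low regularity Sobolev spaces with summability along lines. We
give a shorter proof of their theorem, in which the nonlinearity is
measured in weighted $L^2$ spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=i\partial_t-\Delta$. We study the Cauchy problems
\begin{equation}\label{E1}
Pu=B(u,\nabla u),\qquad u(0)=u_0,
\end{equation}
and
\begin{equation}\label{E2}
Pu=B(\nabla u,\nabla u),\qquad u(0)=u_0,
\end{equation}
for $u:[0,T]\times\R^n\to\C^d$. Here $B$ is any real-bilinear map, so
complex conjugates may occur in either factor. The scaling exponent is
$s_c=\frac n2-1$ for \eqref{E1} and $s_c=\frac n2$ for \eqref{E2}.

Mizohata \cite{Mi} showed that a first order term $a\cdot\nabla u$ can
destroy $L^2$ well-posedness unless the integrals of $a$ along lines are
under control. For this reason the local theory of Kenig, Ponce and Vega
\cite{KPV1,KPV2} and of Chihara \cite{Ch} asks for decay of the data when
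quadratic terms are present. The relevant size of a coefficient is
\[
\|a\|_{\ray}=\sup_{\ell}\int_\ell|a|,
\]
where $\ell$ runs over all lines in $\R^n$.

Bejenaru \cite{B1} introduced Sobolev spaces modeled on this condition, and
solved the small data problem in the plane for $s>s_c+1$. We use the
version of these spaces given in \cite{BT}. Let $f=\sum_{\la\ge1}f_\la$,
$f_\la=S_\la f$, be the usual dyadic Littlewood--Paley decomposition with
real radial symbols, with $f_{\le\la}$ supported at frequencies
$|\xi|\le2\la$. Write $1_{y,R}$ for the indicator function of the ball with
center $y$ and dyadic radius $R$, and set
\begin{equation}\label{Ddef}
\|f\|_{\D_RL^2}=\sup_{x_0\in\R^n,\,|\omega|=1}\ \sum_{k\in\Z}
\|1_{x_0+kR\omega,R}\,f\|_{L^2},\qquad
\|f\|_{\D H^s}^2=\sum_{\la\ge1}\la^{2s}\|f_\la\|_{\D_\la L^2}^2 .
\end{equation}
Our purpose is to give a simpler proof of the following large data result.

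\begin{theorem}[Bejenaru--Tataru \cite{BT}]\label{main}
Let $n\ge2$ and $s>s_c+1$. There is $C>0$ such that for every
$u_0\in\D H^s$ the problem \eqref{E1}, respectively \eqref{E2}, has exactly
one solution
\[
u\in C([0,T];\D H^s),\qquad T=e^{-C\|u_0\|_{\D H^s}} .
\]
For each $R>0$ the map $u_0\mapsto u$ is Lipschitz from the ball
$\|u_0\|_{\D H^s}\le R$ to $C([0,e^{-CR}];\D H^s)$.
\end{theorem}

We know of no proof other than the one in \cite{BT}. The later large data
theorems of Marzuola, Metcalfe and Tataru \cite{MMT2} and of Pineau and
Taylor \cite{PT} cover quasilinear equations, but assume two more
derivatives and summability over all cubes. The recent spaces of \cite{B2}
are applied there to small data and nonlinearities with null structure.

The proof in \cite{BT} takes place in wave packet refinements of the
$U^2$ and $V^2$ spaces. It needs a duality theory for these spaces, a
parametrix estimated by the $S_{00}$ calculus, and a trilinear bound which
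combines time oscillation with a count of intersecting tubes and splits
into cases according to frequencies and conjugates.

None of this is needed here. At frequency $\la$ we measure the forcing
term by
\[
\iint\frac{|f(t,x)|^2}{1+\la m(x)}\,dx\,dt,
\]
where $\|m\|_\ray\le1$ and $m$ is roughly constant on unit cubes. The
weight $m$ is allowed to depend on $f$. Solutions are measured in the graph
norm of $P$. The linear estimate is then Gronwall's inequality on straight
lines. For a product $a\nabla v$ the main point is the choice of $m$: on
each unit cube we take it to be the $L^2_{x_j}L^\infty_{t,x'}$ norm of $a$.
The classical local smoothing estimate, applied one cube at a time, shows
that this weight suffices. A $TT^*$ argument bounds its line integrals when
$s>\frac n2$. Since the forcing norm depends only on $|f|$, conjugates play
no role in the bilinear estimate.

Several ingredients are borrowed. From \cite{BT} we keep the rescaling, the
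inclusion of the low frequency part of the data in the linear operator, and
the idea of integrating this part along rays. We carry out that integration
with the wave packet transform of C\'ordoba and Fefferman \cite{CF}; see
also \cite{MMT1}. The normal form which removes $\nabla\bar v$ is the
diagonalization used in \cite{Ch,MMT2}. Pairing local smoothing with a
maximal function goes back to \cite{KPV1}, and in directional form to
\cite{LP,IK}. Our maximal estimate for free waves is of the type proved in
\cite{BBCR}. Finally, \eqref{free} below is an easy case of the
Mizohata--Takeuchi inequality, see \cite{BRV}; for general weights that
inequality is false \cite{Ca}.

Existence and Lipschitz dependence are proved in Sections 2--6. A
contraction argument, here as in \cite{BT}, gives uniqueness only in the
space where it is run. The separate Section 7 proves uniqueness in all of
$C([0,T];\D H^s)$.

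\section{Rescaling and the contraction argument}\label{s:contr}

Constants may depend on $n$, $s$ and $B$. Space-time norms are taken over
$I=[0,T]$ with $T\le1$, and constants never depend on $T$.

If $u$ solves \eqref{E2}, then $U=\nabla u$ solves $PU=\nabla B(U,U)$, which
is a system of the form \eqref{E1}. Conversely, let
$U\in C(I;\D H^{s-1})$ solve this system with data $\nabla u_0$, and define
$u$ by $Pu=B(U,U)$, $u(0)=u_0$. Then $\nabla u-U$ is a free wave with zero
data, so $\nabla u=U$. This controls $u_\la$ for $\la\ge2$, while
$i\partial_tu_1=S_1(\operatorname{div}U+B(U,U))$ is bounded in $\D_1L^2$ by
\eqref{emb} below. The same holds for differences of solutions. So from now
on we consider only \eqref{E1}, with $s>\frac n2$. In particular $s>1$.

The equation is invariant under $u\mapsto u^\e=\e u(\e^2t,\e x)$. This
scaling preserves the $\ray$ norm, so it cannot make the data small. It
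does make the large part of the data slowly varying.

\begin{definition}
Let $M\ge1\ge\delta>0$. A function $\phi(x)$ belongs to $\A(M,\delta)$ if
$\hat\phi$ is supported in $\{|\xi|\le2\}$, $\|\phi\|_\ray\le M$ and
$\|\nabla\phi\|_\ray\le\delta$.
\end{definition}

\begin{proposition}\label{p:scale}
Let $\e\le1$ be dyadic and $\beta=\min\{s-\frac n2,\frac12\}$. The map
$f\mapsto f^\e=\e f(\e\,\cdot)$ is an isomorphism of $\D H^s$. With
$C_1\ge1$ independent of $\e$, the function $\phi=S_1f^\e$ satisfies
\[
\|\phi\|_\ray\le C_1\|f\|_{\D H^s},\qquad
\|\nabla\phi\|_\ray+\|f^\e-\phi\|_{\D H^s}\le C_1\e^\beta\|f\|_{\D H^s}.
\]
\end{proposition}

We set $\phi=S_1u_0^\e$ and $Av=B(\phi,\nabla v)$, and look for a solution
$u^\e=\phi+v$. The equation for $v$ is
\begin{equation}\label{veq}
(P-A)v=B(v,\nabla v)+B(v,\nabla\phi)+B(\phi,\nabla\phi)+\Delta\phi,\qquad
v(0)=u_0^\e-\phi .
\end{equation}
In Section \ref{s:spaces} we define Banach spaces $X^s$ and $Y^s$ for which
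the next three statements hold.

\begin{theorem}\label{t:lin}
There is $C_0$ with the following property. Let $\phi\in\A(M,\delta)$ and
$T\le\delta\le e^{-C_0M}$. For $f\in Y^s$ and $g\in\D H^s$ the problem
$(P-A)v=f$, $v(0)=g$ has a unique solution in $X^s$, and
\[
\|v\|_{X^s}\le e^{C_0M}\big(\|g\|_{\D H^s}+\|f\|_{Y^s}\big).
\]
Moreover $X^s$ embeds continuously in $C(I;\D H^s)$.
\end{theorem}

\begin{theorem}\label{t:bil}
We have $\|B(u,\nabla v)\|_{Y^s}\les\|u\|_{X^s}\|v\|_{X^s}$.
\end{theorem}

\begin{proposition}\label{p:low}
If $\phi\in\A(M,\delta)$, then $\phi\in X^s$ and
\[
\|B(v,\nabla\phi)\|_{Y^s}\les\delta\|v\|_{X^s},\qquad
\|B(\phi,\nabla\phi)+\Delta\phi\|_{Y^s}\les\delta .
\]
\end{proposition}

Let us deduce existence and Lipschitz dependence. Suppose
$\|u_0\|_{\D H^s}\le R$ and put
\[
M=C_1(1+R),\qquad\Lambda=e^{C_0M},\qquad T=\delta=e^{-C_2M},
\]
with $C_2$ so large that $\Lambda\delta^{1/2}\ll1$. Let $\e$ be the largest
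dyadic number with $\e^\beta M\le\delta$. Then $\phi\in\A(M,\delta)$ and
$\|u_0^\e-\phi\|_{\D H^s}\le\delta$.

Insert $v$ in the right side of \eqref{veq} and solve by Theorem
\ref{t:lin}. On the ball $\|v\|_{X^s}\le\delta^{1/2}$ the resulting map has
size $O(\Lambda\delta)\ll\delta^{1/2}$ and Lipschitz constant
$O(\Lambda\delta^{1/2})\ll1$. It therefore has a fixed point in this ball.

Let $\phi+v$ and $\phi'+v'$ be the solutions obtained in this way from two
data of norm at most $R$. Their difference $z\in X^s$ solves
\[
(P-A)z=B(v,\nabla z)+B(z,\nabla v')+B(z,\nabla\phi').
\]
The right side is $O(\delta^{1/2}\|z\|_{X^s})$ in $Y^s$, so
$\|z\|_{X^s}\le2\Lambda\|z(0)\|_{\D H^s}$. Scaling back, we obtain a
Lipschitz solution map on the ball of radius $R$, up to the time
$\e^2\delta\ge e^{-C(1+R)}$.

It remains to replace $1+R$ by $R$. The case $R=1$ gives a time $T_1$ and a
Lipschitz constant $L\ge1$, and zero data give the zero solution. Hence if
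$R\le c:=L^{-\lceil1/T_1\rceil}$ we can repeat that construction until we
reach time $1$. If $R\ge c$, then $1+R\le(1+c^{-1})R$. This gives the
lifespan in Theorem \ref{main}.

\section{The weighted spaces}\label{s:spaces}

We say that a function is \emph{at frequency $\la$} if its spatial Fourier
transform is supported where $\jb\xi\approx\la$. Only finitely many values
of the constant implicit in this definition will occur. We write
$\tilde S_\la$ for a smooth real even cutoff, equal to $1$ on the region in
question and supported in a larger region of the same type.

A weight $W(x)>0$ is \emph{temperate} if $W(x)\le C\jb{x-y}^CW(y)$. Sums,
products and powers of temperate weights are temperate. By Minkowski's
inequality, convolution with $K$ is bounded on $L^2(W\,dx)$ with norm
$\les\|\jb x^CK\|_{L^1}$. Thus $S_\la$ and $\tilde S_\la$ are uniformly
bounded there, and a multiplier of order $k$ has norm $O(\la^k)$ on
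functions at frequency $\la$. We use these facts without comment.

Let $\kappa(x)=(1+|x|)^{-n-1}$, and let $\W$ be the set of functions
$m\ge0$ on $\R^n$ such that
\[
\|m\|_\ray\le1,\qquad m(x)\le(1+|x-y|)^{n+1}m(y)\quad\text{for all }x,y.
\]
These conditions imply $m\les1$ and $\|m\|_{\D_1L^2}\les1$. As
$\kappa\in L^1$, for each Borel function $h$ with $\|h\|_\ray<\infty$ we have
\begin{equation}\label{major}
\kappa*|h|\les\|h\|_\ray\,m\qquad\text{for some }m\in\W.
\end{equation}
The set $\W$ is convex. So any fixed number of its elements are bounded by
a constant multiple of a single element, their average. For functions on
$I\times\R^n$ we define
\[
\|f\|_{Y_\la}=\inf_{m\in\W}\|(1+\la m)^{-1/2}f\|_{L^2}.
\]
This is a norm, because $|f|^2/w$ is jointly convex in $(f,w)$. It is
monotone in $|f|$, and
$\la^{-1/2}\|f\|_{L^2}\les\|f\|_{Y_\la}\le\|f\|_{L^2}$.

We define $\D Y_\la$ as in \eqref{Ddef}, with $R=\la$ and with $Y_\la$ in
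place of $L^2$, and we set
\[
\|f\|_{Y^s}^2=\sum_\la\la^{2s}\|f_\la\|_{\D Y_\la}^2,\qquad
\|v\|_{X^s}=\|v(0)\|_{\D H^s}+\|Pv\|_{Y^s}.
\]
As $s>1$, the space $Y^s$ is a Banach space of uniformly locally square
integrable functions. The space $X^s$ consists of the
$v\in C(I;\mathcal S')$ with finite norm. By Duhamel's formula,
$v\mapsto(v(0),Pv)$ is an isomorphism of $X^s$ onto $\D H^s\times Y^s$.

For dyadic estimates we use the temperate weights
$\gamma_{y,\la}(x)=\kappa((x-y)/\la)$. The letter $\gamma$ denotes either
one of these or the constant $1$. We write
\[
\|v\|_{X_\la(\gamma)}=\|\gamma v(0)\|_{L^2}+\|\gamma Pv\|_{Y_\la},\qquad
\|v\|_{\D X_\la}=\|v(0)\|_{\D_\la L^2}+\|Pv\|_{\D Y_\la},
\]
and $X_\la=X_\la(1)$. Since
\[
1_{y,\la}\les\gamma_{y,\la}\les\sum_{j\in\Z^n}\kappa(j)\,1_{y+\la j/n,\la},
\]
we may replace $1_{y,\la}$ by $\gamma_{y,\la}$ in the $\D$ norms. Hence an
estimate with the weight $\gamma_{y,\la}$, uniform in $y$, can be summed
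along lines to give the corresponding estimate in the $\D$ norms.

Different scales are compared by
\begin{equation}\label{change}
(R/R')^{n}\|f\|_{\D_{R'}L^2}\les\|f\|_{\D_RL^2}\les
(R'/R)^{1/2}\|f\|_{\D_{R'}L^2},\qquad R\le R'.
\end{equation}
For the first inequality, cover a large ball by small ones. For the second,
note that $R'/R$ consecutive small balls have bounded overlap and lie in
one large ball, and use Cauchy--Schwarz. The same arguments, together with
$1+\la m\les(\la/\nu)(1+\nu m)$, give
\begin{equation}\label{changeY}
\|f\|_{\D Y_\nu}\les(\la/\nu)\|f\|_{\D Y_\la},\qquad\nu\les\la .
\end{equation}
Finally, \eqref{change} and Bernstein's inequality
$|f_\la(y)|\les\la^{n/2}\|\gamma_{y,\la}f_\la\|_{L^2}$ yield
\begin{equation}\label{emb}
\|f\|_{L^\infty}+\|f\|_{\D_1L^2}+\sup_y\|1_{y,1}\nabla f\|_{L^2}\les
\|f\|_{\D H^s},\qquad s>\tfrac n2 .
\end{equation}
In particular \eqref{E1} makes sense in distributions for
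$u\in C(I;\D H^s)$.

\section{Linear estimates}

Let $\phi\in\A(M,\delta)$. Both $\phi$ and $\nabla\phi$ are reproduced by
convolution with a Schwartz function. By \eqref{major} there is $m\in\W$
with
\begin{equation}\label{phi}
|\phi|\les Mm,\qquad|\nabla\phi|+|\nabla^2\phi|\les\delta m,\qquad
|\phi|\le\delta .
\end{equation}
The last bound comes from integrating $\nabla\phi$ along a line. We first
work at a single frequency.

\begin{proposition}\label{p:lin}
There is $C$ such that the following holds if $\phi\in\A(M,\delta)$ and
$\delta\le e^{-CM}$. Let $v\in X_\la(\gamma)$ be at frequency $\la$, let
$f=(P-A)v$, and let $w=1+\la m$ with $m\in\W$. Then
\[
\|\gamma v\|_{L^\infty L^2}+\|\gamma w^{1/2}v\|_{L^2}+\|v\|_{X_\la(\gamma)}
\le\exp(CM+Te^{CM})\big(\|\gamma v(0)\|_{L^2}+\|\gamma f\|_{Y_\la}\big).
\]
\end{proposition}

In particular, taking $\phi=0$ and $M=1$, we have for all $T\le1$
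\begin{equation}\label{free}
\|\gamma v\|_{L^\infty L^2}+\|\gamma w^{1/2}v\|_{L^2}\les\|v\|_{X_\la(\gamma)} .
\end{equation}

\begin{proof}
Write
\[
\|v\|_\pm=\|\gamma w^{\pm1/2}v\|_{L^2},\qquad
Z(v)=\|\gamma v\|_{L^\infty L^2}+\|v\|_+ .
\]
For fixed $\la$ the kernels of $e^{-it\Delta}\tilde S_\la$, $|t|\le1$, are
bounded in the Schwartz class, so $Z(v)<\infty$ by Duhamel's formula. After
averaging $m$ with other elements of $\W$, we may assume that \eqref{phi}
holds and that $\|f\|_-\les\|\gamma f\|_{Y_\la}$. Since $\la m\le w$,
\begin{equation}\label{Av}
\|Av\|_-\les M\|v\|_+,\qquad\text{and so}\qquad
\|Pv\|_-\les\|f\|_-+M\|v\|_+ .
\end{equation}
It is therefore enough to bound $Z(v)$. We write
$Av=a\cdot\nabla v+b\cdot\nabla\bar v$, where the matrices $a_j,b_j$ depend
real-linearly on $\phi$ and so satisfy \eqref{phi} up to constants.

\smallskip
\emph{Step 1: integration along rays.} We claim that every
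$v\in X_\la(\gamma)$ at frequency $\la$ satisfies
\begin{equation}\label{step1}
Z(v)\le e^{CM}\big(\|\gamma v(0)\|_{L^2}+\|h\|_-+\delta\|v\|_+
+\|\gamma v\|_{L^2}\big),\qquad h=(P-a\cdot\nabla)v .
\end{equation}
Fix a nonzero Schwartz function $\varphi$ with $\hat\varphi$ supported in
the unit ball, and set
\[
v^\xi(t,x)=\int\varphi(x-y)e^{-iy\cdot\xi}v(t,y)\,dy .
\]
This vanishes unless $\jb\xi\approx\la$. Plancherel's theorem in $\xi$
shows that, for temperate $W$,
\begin{equation}\label{planch}
\iint W(x)|v^\xi(x)|^2\,dx\,d\xi
=(2\pi)^n\iint W(x)|\varphi(x-y)|^2|v(y)|^2\,dx\,dy\approx\int W|v|^2 .
\end{equation}
The equation becomes
\begin{equation}\label{transport}
i(\partial_t-2\xi\cdot\nabla_x)v^\xi+|\xi|^2v^\xi-i(a\cdot\xi)v^\xi=E,\qquad
E=h^\xi+(\Delta_x+a\cdot\nabla_x)v^\xi+r,
\end{equation}
where
\[
r(t,x,\xi)=\int\varphi(x-y)e^{-iy\cdot\xi}\,(a(y)-a(x))\cdot\nabla v(t,y)\,dy .
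\]
We estimate each term of $E$ as in \eqref{planch}. In the second term the
derivatives fall on $\varphi$. For the third we use
$|a(y)-a(x)|\les\delta m(x)\jb{x-y}^{n+2}$ and $m^2/w\le\la^{-2}w$. This gives
\begin{equation}\label{err}
\|\gamma w^{-1/2}E\|_{L^2_{t,x,\xi}}\les
\|h\|_-+\|\gamma v\|_{L^2}+\delta\|v\|_+ .
\end{equation}

Now restrict all functions to a ray $t\mapsto x-2t\xi$ with
$\jb\xi\approx\la$. The ray has length $O(\la)$, so $\gamma$ varies along it
by a bounded factor. Moreover
\[
\int_Iw(x-2t\xi)\,dt\le1+\la\min\{\|m\|_{L^\infty},|2\xi|^{-1}\}\les1 .
\]
By \eqref{transport} and \eqref{phi} we have
$\frac d{dt}|v^\xi|\le CMw|v^\xi|+|E|$ on the ray. Gronwall's inequality
and the Cauchy--Schwarz bound $(\int|E|)^2\le\int w\int|E|^2/w$ give
\[
\sup_I|\gamma v^\xi|^2+\int_Iw|\gamma v^\xi|^2\,dt\le
e^{CM}\Big(|\gamma(x)v^\xi(0,x)|^2+\int_I\frac{|\gamma E|^2}{w}\,dt\Big).
\]
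We integrate in $x$ and $\xi$, and use \eqref{planch} and \eqref{err}. This
proves \eqref{step1}.

\smallskip
\emph{Step 2: the conjugate term.} Let $J=(1-\Delta)^{-1}$ and
$Nv=\frac12b\cdot\nabla J\bar v$. The function $Nv$ is again at frequency
$\la$, and $N$ has norm $O(\delta)$ in all our weighted $L^2$ spaces. From
$P\bar v=-\overline{Pv}-2\Delta\bar v$ and $-\Delta J=1-J$ we obtain
\[
(P-a\cdot\nabla)(v-Nv)=f+NPv+
\Big(2Nv+\tfrac12[\Delta,b]\cdot\nabla J\bar v+a\cdot\nabla Nv\Big).
\]
The expression in parentheses has order zero, so its $\|\cdot\|_-$ norm is
$O(\|\gamma v\|_{L^2})$. By \eqref{Av},
$\|NPv\|_-\les\|f\|_-+\delta M\|v\|_+$. Applying \eqref{step1} to $v-Nv$,
we get
\[
Z(v)\le e^{CM}\big(\|\gamma v(0)\|_{L^2}+\|f\|_-+\delta MZ(v)
+\|\gamma v\|_{L^2}\big).
\]
The third term is absorbed by the smallness of $\delta$. The resulting
bound holds on every subinterval $[0,t]$. Gronwall's inequality for
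$\|\gamma v(t)\|_{L^2}^2$ then removes the last term, at the cost of a
factor $\exp(CM+Te^{CM})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Let $v\in X^s$ and let $K_\la$ be the kernel of $S_\la$. Then
\begin{equation}\label{comm}
[S_\la,A]v(x)=\int K_\la(y)\,
B\big(\phi(x-y)-\phi(x),\nabla\tilde S_\la v(x-y)\big)\,dy .
\end{equation}
Since $|\phi(x-y)-\phi(x)|\les\delta|y|$, we deduce from \eqref{free} that
\[
\|[S_\la,A]v\|_{\D Y_\la}\les\delta\sum_{\nu\approx\la}\|v_\nu\|_{\D X_\nu}.
\]
With \eqref{Av} and \eqref{free}, this shows that $A:X^s\to Y^s$ is bounded.
Next apply Proposition \ref{p:lin} to
$(P-A)v_\la=S_\la(P-A)v+[S_\la,A]v$. Summing along lines and then in $\la$
gives
\[
\|v\|_{X^s}\le e^{CM}\big(\|v(0)\|_{\D H^s}+\|(P-A)v\|_{Y^s}
+\delta\|v\|_{X^s}\big).
\]
For large $C_0$ the last term is absorbed, and we have the stated bound.
It also holds for $\theta\phi$, $0\le\theta\le1$. Thus the real-linear maps
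$v\mapsto(v(0),(P-\theta A)v)$ are uniformly bounded below. For $\theta=0$
the map is an isomorphism, so by the method of continuity it is one for
$\theta=1$.

Finally, \eqref{free} gives
$\sum_\la\la^{2s}\sup_t\|v_\la(t)\|^2_{\D_\la L^2}\les\|v\|_{X^s}^2$. Each
$v_\la$ is continuous in $t$ with values in $\D_\la L^2$, because
$\|\gamma\partial_tv_\la\|_{L^2}\les\la^2\|v_\la\|_{X_\la(\gamma)}$. Hence
$X^s\subset C(I;\D H^s)$.
\end{proof}

\section{Bounds for the low frequencies}

\begin{proof}[Proof of Proposition \ref{p:scale}]
A change of variables gives
\[
\|f^\e\|_\ray=\|f\|_\ray,\qquad
\|f^\e\|_{\D_RL^2}=\e^{1-n/2}\|f\|_{\D_{\e R}L^2}.
\]
Also $S_1f^\e=(f_{\le1/\e})^\e$, and $S_\la f^\e=(f_{\la/\e})^\e$ for
$\la\ge2$. The radii $\e\la$ and $\la/\e$ differ by the fixed factor
$\e^{-2}$. So \eqref{change} shows that scaling is an isomorphism, and that
\begin{equation}\label{scale}
\|(f_{\la/\e})^\e\|_{\D_\la L^2}\les\e^{-n/2}\|f_{\la/\e}\|_{\D_{\la/\e}L^2},
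\qquad\la\ge1 .
\end{equation}
Summing over $\la\ge2$ gives
$\|f^\e-\phi\|_{\D H^s}\les\e^{s-n/2}\|f\|_{\D H^s}$.

If $h$ is at frequency $1$, then $|h(x)|\les\|\gamma_{y,1}h\|_{L^2}$ for
$|x-y|\le1$, so $\|h\|_\ray\les\|h\|_{\D_1L^2}$. We apply this to
$h=(f_\mu)^{1/\mu}$, and use \eqref{scale} with $\la=1$ and scaling
parameter $1/\mu$. The result is
\[
\|f_\mu\|_\ray\les\mu^{n/2}\|f_\mu\|_{\D_\mu L^2}\les\mu^{-\beta}\|f\|_{\D H^s}.
\]
Summation in $\mu$ bounds $\|\phi\|_\ray$, and also gives
\[
\|\nabla\phi\|_\ray\les\e\sum_{\mu\le1/\e}\mu\|f_\mu\|_\ray\les
\e^\beta\|f\|_{\D H^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
The function $S_\la B(v,\nabla\phi)$ involves only the $v_\nu$ with
$\nu\approx\la$. So the first bound follows from $|\nabla\phi|\les\delta$,
the inclusion $L^2\subset Y_\la$, and \eqref{free}. The functions
$B(\phi,\nabla\phi)$ and $\Delta\phi$ are at frequency $1$ and are
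$O(\delta m)$ by \eqref{phi}. Since $\|m\|_{\D_1L^2}\les1$, both are
$O(\delta)$ in $Y^s$. In the same way $|\phi|\les Mm$ gives $\phi\in\D H^s$,
and hence $\phi\in X^s$.
\end{proof}

\section{The bilinear estimate}

We use three standard facts. The first is the local smoothing estimate
\begin{equation}\label{kpv}
\|\partial_jv\|_{L^\infty_{x_j}L^2_{t,x'}}\les
\|v(0)\|_{\dot H^{1/2}}+\|Pv\|_{L^1_{x_j}L^2_{t,x'}},
\end{equation}
where $x'$ denotes the coordinates other than $x_j$. In one dimension this
is proved in \cite[\S2]{KPV1}. The general case follows by a Fourier
transform in $x'$ and Minkowski's inequality, as in \cite{LP}.

The second is the stationary phase bound for the kernel $G$ of
$e^{-it\Delta}\psi(D/\mu)$, $\psi\in C_0^\infty$:
\begin{equation}\label{kernel}
|G(t,x)|\les\mu^n\jb{\mu^2t}^{-n/2}\kappa\big(\mu x/\jb{\mu^2t}\big)
\les\mu^n\jb{\mu x}^{-n/2}.
\end{equation}

The third is the lemma of Christ and Kiselev \cite{CK}. We recall their
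proof, since we need vector valued inputs.

\begin{lemma}\label{l:ck}
Let $\sigma$ be a measure, $1\le p_1<p_2<\infty$, and let
$\T:L^{p_1}(I;L^2)\to L^{p_2}(\sigma)$ be bounded and linear. Then
\[
\Big\|\sup_{\tau\in I\cap\mathbb Q}|\T(1_{[0,\tau]}F)|\Big\|_{L^{p_2}(\sigma)}
\les_{p_1,p_2}\|\T\|\,\|F\|_{L^{p_1}L^2}.
\]
\end{lemma}

\begin{proof}
Normalize $F$. By repeated bisection, cut $I$ into $2^k$ intervals
$I_{k,l}$ on each of which $\|F(t)\|_{L^2}^{p_1}$ has integral $2^{-k}$. Up
to a set where $F=0$, each $[0,\tau]$ is a disjoint union of such intervals,
at most one for each $k$. So the supremum is at most
$\sum_k(\sum_l|\T(1_{I_{k,l}}F)|^{p_2})^{1/p_2}$. The norm of this sum is at
most $\|\T\|\sum_k2^{k/p_2-k/p_1}$.
\end{proof}

In our applications $\T(1_{[0,\tau]}F)(t,x)$ is continuous in $\tau$. We may
then put $\tau=t$, which turns an integral over $I$ into Duhamel's integral
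over $[0,t]$.

Let $q$ range over the closed unit cubes of the integer lattice. For a
continuous function $a$ on $I\times\R^n$ we set
\[
\alpha_q(a)=\sum_{j=1}^n\|a\|_{L^2_{x_j}L^\infty_{t,x'}(I\times q)},\qquad
[a]=\sup_\ell\sum_{q\cap\ell\ne\emptyset}\alpha_q(a).
\]
We first show that the norm $[a]$ controls products, and then that it is
finite on $X^s$.

\begin{proposition}\label{p:prod}
If $v$ is at frequency $\la$, then
$\|\gamma a\nabla v\|_{Y_\la}\les[a]\,\|v\|_{X_\la(\gamma)}$.
\end{proposition}

\begin{proof}
Let $[a]=1$. By \eqref{major} with $h=\sum_q\alpha_q(a)1_q$, there is
$m\in\W$ such that $\alpha_q(a)\les m$ on each cube $q$. We show that for
any such $m$, and $w=1+\la m$,
\begin{equation}\label{prod}
\|\gamma w^{-1/2}a\nabla v\|_{L^2}\les
\|\gamma v(0)\|_{L^2}+\|\gamma w^{-1/2}Pv\|_{L^2}.
\end{equation}
The proposition follows by averaging $m$ with a weight which nearly attains
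$\|\gamma Pv\|_{Y_\la}$.

Apply \eqref{kpv} to $\chi_qv$, where $\chi_q$ is a smooth cutoff equal to
$1$ on $q$ and supported in the doubled cube $2q$. With
$V=|v|+\la^{-1}|\nabla v|$, H\"older's inequality gives
\[
\|a\nabla v\|_{L^2(I\times q)}\les\alpha_q(a)\Big(
\la^{1/2}\|V(0)\|_{L^2(2q)}+\|Pv\|_{L^2(I\times2q)}
+\la\|V\|_{L^2(I\times2q)}\Big).
\]
The weights $\gamma$, $m$ and $w$ vary by bounded factors on $2q$, and
\[
\la^{1/2}mw^{-1/2}\les1,\qquad m\les1,\qquad\la mw^{-1/2}\le w^{1/2}.
\]
Multiplying by $\gamma w^{-1/2}$ and summing the squares over $q$, we get
\[
\|\gamma w^{-1/2}a\nabla v\|_{L^2}\les\|\gamma V(0)\|_{L^2}
+\|\gamma w^{-1/2}Pv\|_{L^2}+\|\gamma w^{1/2}V\|_{L^2}.
\]
As $v$ is at frequency $\la$, we may replace $V$ by $v$. Then \eqref{free}
gives \eqref{prod}.
\end{proof}

From now on we fix $p>2$ so close to $2$ that
\begin{equation}\label{p}
\frac n2+1-\frac2p<s .
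\end{equation}
We also fix a real Schwartz function $\chi$, with $\chi\ge1$ on
$\{|x|\le2n\}$ and $\hat\chi$ supported in the unit ball, and we write
$\chi_{y,\mu}(x)=\chi((x-y)/\mu)$.

\begin{proposition}\label{p:max}
If $u$ is at frequency $\mu$, then
$[u]\les\mu^{\frac n2+1-\frac2p}\|u\|_{\D X_\mu}$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a finite measure on $I\times\R^n$ such that
\begin{equation}\label{onedim}
\sigma\{(t,x):|x-x_0|<R\}\les R\qquad\text{for all }x_0\in\R^n,\ R>0 .
\end{equation}
We claim that every $U$ at frequency $\mu$ satisfies
\begin{equation}\label{max}
\|U\|_{L^p(\sigma)}\les\mu^{\frac n2-\frac1p}\|U\|_{X_\mu}.
\end{equation}
Let $\mathcal Eg=e^{-it\Delta}\tilde S_\mu g$. By \eqref{kernel}, the kernel
of $\mathcal E\mathcal E^*$ is $O(\mu^n\jb{\mu(x-y)}^{-n/2})$. Since
$np/4>1$, \eqref{onedim} shows that its $L^{p/2}(\sigma)$ norm in either
variable is $O(\mu^{n-2/p})$. By Young's inequality for integral operators,
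$\mathcal E\mathcal E^*:L^{p'}(\sigma)\to L^p(\sigma)$ obeys the same bound.
So $\mathcal E:L^2\to L^p(\sigma)$ has norm $O(\mu^{n/2-1/p})$, which is
\eqref{max} for free waves.

Next let $w=1+\mu m$ with $m\in\W$. The energy bound in \eqref{free} gives
\[
\Big\|\int_Ie^{it'\Delta}\tilde S_\mu(w^{1/2}F)(t')\,dt'\Big\|_{L^2}
\les\|F\|_{L^2}.
\]
We compose this map with $\mathcal E$ and apply Lemma \ref{l:ck}, with
exponents $2<p$, to $F=w^{-1/2}PU$. This bounds the Duhamel term and proves
\eqref{max}.

Now take a segment of length $\mu$ with midpoint $y$, and let $\mathcal Q$
be the set of the $O(\mu)$ cubes $q$ which meet it. The function
$U=\chi_{y,\mu}u$ is at frequency $\mu$, and $|u|\le|U|$ on these cubes. Also
$|[\Delta,\chi_{y,\mu}]u|\les\gamma_{y,\mu}(|u|+\mu^{-1}|\nabla u|)$, so
\eqref{free} gives $\|U\|_{X_\mu}\les\|u\|_{X_\mu(\gamma_{y,\mu})}$.

For each $q\in\mathcal Q$, each $j$ and each value of $x_j$, choose the
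lexicographically first point where $|U|$ attains its maximum on the
corresponding section of $I\times q$. Push forward $dx_j$ by this Borel
map, and let $\sigma$ be the sum of these measures over $q$ and $j$. A ball
of radius $R$ meets $O(1+R)$ cubes of $\mathcal Q$, and each of them
contributes $O(\min\{R,1\})$ to its measure. So \eqref{onedim} holds. By
H\"older's inequality and \eqref{max},
\[
\sum_{q\in\mathcal Q}\alpha_q(u)\les\mu^{1-\frac1p}\|U\|_{L^p(\sigma)}
\les\mu^{\frac n2+1-\frac2p}\|u\|_{X_\mu(\gamma_{y,\mu})}.
\]
It remains to cut a line into such segments and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bil}]
By Proposition \ref{p:max} and \eqref{p},
\begin{equation}\label{coef}
[u_{\le\la}]\les\|u\|_{X^s},\qquad[\nabla v_{<\la}]\les\la\|v\|_{X^s}.
\end{equation}
We decompose
\[
B(u,\nabla v)=\sum_\la F^\la,\qquad
F^\la=B(u_{\le\la},\nabla v_\la)+B(u_\la,\nabla v_{<\la}).
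\]
The second term occurs only for $\la\ge2$, and in it we write
$u_\la=\sum_j\partial_j(\partial_j\Delta^{-1}u_\la)$. Proposition
\ref{p:prod} then applies to both terms and gives
\[
\|F^\la\|_{\D Y_\la}\les\|u\|_{X^s}\|v_\la\|_{\D X_\la}
+\|v\|_{X^s}\|u_\la\|_{\D X_\la}.
\]
Since $F^\la$ has frequencies $O(\la)$, it follows from \eqref{changeY} that
\[
\nu^s\|S_\nu B(u,\nabla v)\|_{\D Y_\nu}\les
\sum_{\la\gtrsim\nu}(\nu/\la)^{s-1}\,\la^s\|F^\la\|_{\D Y_\la}.
\]
As $s>1$, Young's inequality in $\ell^2$ finishes the proof.
\end{proof}

\section{Uniqueness}

We compare two solutions in a uniformly local norm with one derivative
less. For functions on $I\times\R^n$ set
\[
|f|_\la=\sup_y\|1_{y,\la}f\|_{L^\infty L^2},\qquad
\|f\|_*=\sup_\la\la^{s-1}|f_\la|_\la .
\]
We need a uniformly local Strichartz estimate, similar in spirit to those
of \cite{CN}.

\begin{lemma}\label{l:str}
If $P\zeta=\tilde S_\la(VF)$, $\zeta(0)=0$ and $[a]\le1$, then
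\[
\|\zeta\|_{L^\infty L^2}+\|a\nabla\zeta\|_{Y_\la}\les
\|V\|_*\|F\|_{L^{p'}L^2}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{disp}
\|V_\mu(t)e^{-i(t-t')\Delta}\overline{V_\mu(t')}\|_{L^2\to L^2}\les
\mu^n\jb{\mu^2(t-t')}^{-n/2}|V_\mu|_\mu^2 .
\end{equation}
Insert a smooth partition of unity $\sum_{k\in\Z^n}\psi(D/\mu-k)$ next to the
propagator. The $k$-th piece involves only frequencies $\mu k+O(\mu)$, in
both input and output. By orthogonality it suffices to bound one piece. By
Galilean invariance, \eqref{kernel} and $|t-t'|\le1$, the localized
propagator has a kernel bounded by a translate of
$C\mu^n\jb{\mu^2(t-t')}^{-n/2}\kappa(x/\mu)$. On each cube $Q$ of side
$\mu$ we have $\|V_\mu(t)g\|_{L^1(Q)}\les|V_\mu|_\mu\|g\|_{L^2(Q)}$. Schur's
test on a grid of such cubes now gives \eqref{disp}.

By $TT^*$ and Young's inequality in time,
\[
\|V_\mu e^{-it\Delta}g\|_{L^pL^2}\les\mu^{\frac n2-\frac2p}|V_\mu|_\mu\|g\|_{L^2}.
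\]
We sum in $\mu$ using \eqref{p}, and dualize, to get
\[
\Big\|\int_Ie^{it'\Delta}(VF)(t')\,dt'\Big\|_{L^2}\les\|V\|_*\|F\|_{L^{p'}L^2}.
\]
Applied to $1_{[0,t]}F$, this bounds $\|\zeta(t)\|_{L^2}$. By \eqref{prod},
the map $g\mapsto w^{-1/2}a\nabla e^{-it\Delta}\tilde S_\la g$ is bounded
from $L^2_x$ to $L^2_{t,x}$, for some $w=1+\la m$ with $m\in\W$ depending
only on $a$. We compose the two maps and apply Lemma \ref{l:ck} with
exponents $p'<2$.
\end{proof}

Let $u'$ be any solution of \eqref{E1} which is continuous in $\D H^s$, and
let $u$ be the solution with the same data built in Section \ref{s:contr}.
It suffices to show that $u=u'$ for a short time. Indeed, given two
continuous solutions, we can then restart at the last time up to which they
agree.

We rescale so that $u=\phi+v$ with $\|v\|_{X^s}\le\delta^{1/2}$. This bound
persists when we decrease $T$. Implicit constants may now depend on $u$
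and $u'$. The difference $z=u-u'$ satisfies $\|z\|_*<\infty$ and
\[
Pz=B(u,\nabla z)+B(z,\nabla u'),\qquad z(0)=0 .
\]
Fix $\la$, and write $f^{\rm lo}=\sum_{\mu\le\la/16}f_\mu$ and
$f^{\rm hi}=f-f^{\rm lo}$. Then $|f^{\rm hi}|_\la\les\la^{1-s}\|f\|_*$. Put
$a=\phi+v^{\rm lo}$ and $A'=B(a,\nabla\,\cdot)$. By \eqref{coef},
$[a]\les1$. We have
\[
(P-A')z_\la=[S_\la,A']z+S_\la B(v^{\rm hi},\nabla z)
+S_\la B(z,\nabla u'^{\,\rm hi})+S_\la B(z^{\rm hi},\nabla u'^{\,\rm lo}).
\]
Each term on the right is an integral, against a measure of bounded mass,
of products of translates of functions $V$ and $F$ such that
\[
\|V\|_*\,|F|_\la\les\la^{1-s}\|z\|_* .
\]
To see this, use \eqref{comm} and the fundamental theorem of calculus for
the first term, and the Leibniz rule for the second, and recall that
$S_\la$ and $\la^{-1}\nabla S_\la$ have uniformly integrable kernels. Up to
taking components and conjugates, the pairs $(V,F)$ for the four terms are
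\[
(\nabla a,\ \la^{-1}\nabla\tilde S_\la z),\qquad
(z,\ \la v^{\rm hi})\ \text{and}\ (z,\ \nabla v^{\rm hi}),\qquad
(z,\ \nabla u'^{\,\rm hi}),\qquad
(\nabla u'^{\,\rm lo},\ z^{\rm hi}).
\]

Now let $h=(P-A')(\chi_{y,\la}z_\la)$, which is at frequency $\la$. We have
$\|\chi_{y,\la}F\|_{L^\infty L^2}\les|F|_\la$. The commutator
$[P-A',\chi_{y,\la}]z_\la$ is $O(|z_\la|_\la)$ in $L^\infty L^2$, and we
regard it as one more product, with $V=1$. By Lemma \ref{l:str}, the
solution of $P\zeta=h$, $\zeta(0)=0$ satisfies
\begin{equation}\label{zeta}
\|\zeta\|_{L^\infty L^2}+\|A'\zeta\|_{Y_\la}\les T^{1/p'}\la^{1-s}\|z\|_* .
\end{equation}
The remainder $\eta=\chi_{y,\la}z_\la-\zeta$ is at frequency $\la$. It lies
in $X_\la$, since $P\eta=A'(\chi_{y,\la}z_\la)\in L^2$, and it solves
\[
(P-A)\eta=B(v^{\rm lo},\nabla\eta)+A'\zeta,\qquad\eta(0)=0 .
\]
Propositions \ref{p:lin} and \ref{p:prod}, with \eqref{coef}, give
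\[
\|\eta\|_{L^\infty L^2}+\|\eta\|_{X_\la}\le
\Lambda\big(C\delta^{1/2}\|\eta\|_{X_\la}+\|A'\zeta\|_{Y_\la}\big),
\]
where $C$ depends only on $n$, $s$ and $B$. The first term on the right is
absorbed because $\Lambda\delta^{1/2}\ll1$. So \eqref{zeta} bounds
$\chi_{y,\la}z_\la=\zeta+\eta$ in $L^\infty L^2$. Taking the supremum over
$y$ and $\la$, we find
\[
\|z\|_*\les T^{1/p'}\|z\|_* .
\]
Hence $z=0$ for small $T$. This completes the proof of Theorem \ref{main}.

\end{document}
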